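\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[top=3cm, bottom=2cm, left=2.3cm, right=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\PW}{PW_2}

\title{A Short Proof of Polynomial Bounds on the Geometric Ramsey Numbers
of Pathwidth-2 Outerplanar Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cibulka, Gao, Kr\v{c}\'al, Valla and Valtr bounded the geometric Ramsey number of a
pathwidth-$2$ outerplanar triangulation on $n$ vertices by $20n^7$ in the convex case and
by $O(n^{22})$ in the general case. We give a short self-contained proof, based on deleting
edges, which yields the exact value $2n^2-6n+6$ in the convex case and the bound $128n^3$
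in the general case. The same idea shows that the convex geometric Ramsey number of every
outerplanar graph on $n$ vertices is at most $n^6$.
\end{abstract}

{\bf MSC codes:} 05C55, 05C10, 52C35

{\bf Keywords:} Geometric Ramsey theory, Outerplanar graph, Ladder graph, Pathwidth

\section{Introduction and basic definitions}

All point sets in this paper are finite subsets of the plane in \emph{general position},
that is, without collinear triples. Joining every two points of such a set $P$ by a
segment gives the \emph{complete geometric graph} $K_P$. The \emph{geometric Ramsey number}
$R_g(G)$ of an outerplanar graph $G$ is the least $N$ such that, whenever $|P|=N$ and the
edges of $K_P$ are coloured red and blue, one of the colours contains a non-crossing copy
of $G$. Allowing only vertex sets of convex polygons gives the \emph{convex geometric
Ramsey number} $R_c(G)\le R_g(G)$.

These numbers go back to K\'arolyi, Pach and T\'oth~\cite{KPT}. K\'arolyi, Pach, T\'oth and
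Valtr~\cite{KPTV} proved the upper bound $2n^2-6n+6$ for the cycle $C_n$, even when it is
triangulated from one vertex. Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} matched this
bound by showing that
\begin{equation}\label{e:cycle}
R_c(C_n)=2n^2-6n+6\qquad\text{for every } n\ge3.
\end{equation}
Cibulka, Gao, Kr\v{c}\'al, Valla and Valtr~\cite{CGKVV} obtained polynomial bounds for a
much wider class. Recall that an \emph{outerplanar triangulation} is the graph of a
triangulated convex polygon.

\begin{defn}[\cite{CGKVV}]
The class $\PW(n)$ consists of the $n$-vertex outerplanar triangulations whose vertex set
can be partitioned into two induced paths.
\end{defn}

These are exactly the outerplanar triangulations of pathwidth $2$. The main result
of~\cite{CGKVV} is that $R_c(G)\le20n^7$ and $R_g(G)=O(n^{22})$ whenever
$G\subseteq G'\in\PW(n)$. For the \emph{ladder graph} $L_{2n}$, which is the $2\times n$
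grid, a separate argument there gives $32n^3$ and $O(n^{10})$. The proof of the main result
passes to a pair of mutually avoiding point sets, assigns candidate sets to the vertices of
$G$, and refines them in several phases.

In Section~\ref{s:pw}, we prove the bounds $R_c(G)\le2n^2-6n+6$ and $R_g(G)\le128n^3$ for the
same graphs. They imply all four bounds above, and their proofs rely on no earlier result.
We build $G$ one triangle at a time and only record which red edges can be the last edge of
the part built so far. In convex position, the edges lost at one vertex in one round lead to
a blue clique, so there are fewer than $n$ of them. General position needs one more use of
the pigeonhole principle. In Section~\ref{s:all}, which is not needed for these bounds, we
apply the same idea to all outerplanar graphs in convex position. The existence of a
polynomial bound for them was left open in~\cite{CGKVV,Gao}.

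The deletion argument is modelled on Perles' proof that dense convex geometric graphs
contain non-crossing caterpillars; see~\cite{BKV} and~\cite[Section~2.1]{FJKMV}. Perles
deletes one extreme edge at each vertex, and we delete the edges leading to a blue clique.
Playing a red monotone path against a blue clique is an idea from~\cite{KPT,KPTV} that is
also used in~\cite{CGKVV}. Gao~\cite{Gao} combined Perles' theorem with the exclusion of a
blue clique, and also proved an $O(n^3)$ bound for caterpillars in general position. The four
types of edges in Subsection~\ref{s:general} are suggested by the four partial orders on
segments of Pach and T\"or\H{o}csik~\cite{PT}.

We write $[k]=\{1,\dots,k\}$ and assume $n\ge3$, since smaller graphs are trivial. An
\emph{arc} is an edge directed from its \emph{tail} to its \emph{head}. Two distinct arcs
are \emph{adjacent} if they have the same tail or the same head. This common end is their
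\emph{pivot}, and the other two ends are \emph{free}.

\section{Pathwidth-2 outerplanar triangulations}\label{s:pw}

A \emph{chain} is a sequence $(e_i)_{i=1}^{n-1}$ of arcs in which consecutive arcs are
adjacent. Its \emph{pattern} records, for each $i\in[n-2]$, whether the pivot of $e_i$ and
$e_{i+1}$ is their tail or their head. We denote by $T_i$ the triangle with sides $e_i$ and
$e_{i+1}$. The chain is a \emph{strip} if, for each $i$, the end of $e_{i+1}$ outside $e_i$
lies on no earlier arc; see Fig.~\ref{f:strip}. The \emph{graph} of a strip consists of the
sides of its triangles. It has $n$ vertices and is determined up to isomorphism by the
pattern. If the triangles of a strip in $K_P$ have pairwise disjoint interiors, then its
graph is non-crossing, because two triangles with crossing sides overlap near the crossing.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,>=stealth,
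  p/.style={circle,fill,inner sep=1.3pt},
  t/.style={fill=white,inner sep=1pt,font=\footnotesize}]
\node[p] (a1) at (0,0) {};      \node[p] (a2) at (0.8,1.1) {};
\node[p] (a3) at (1.3,2.4) {};  \node[p] (b1) at (3.6,-0.2) {};
\node[p] (b2) at (4.2,0.6) {};  \node[p] (b3) at (4.6,1.4) {};
\node[p] (b4) at (5.8,2.3) {};
\draw (a1)--(a2)--(a3);
\draw (b1)--(b2)--(b3)--(b4);
\draw[->] (a1)--node[t]{$e_1$}(b1); \draw[->] (a1)--node[t]{$e_2$}(b2);
\draw[->] (a2)--node[t]{$e_3$}(b2); \draw[->] (a2)--node[t]{$e_4$}(b3);
\draw[->] (a2)--node[t]{$e_5$}(b4); \draw[->] (a3)--node[t]{$e_6$}(b4);
\end{tikzpicture}
\caption{A strip with pattern (tail, head, tail, tail, head).}\label{f:strip}
\end{figure}

\begin{obs}\label{o:strip}
Every $G\in\PW(n)$ is the graph of a strip.
\end{obs}

\begin{proof}
Draw $G$ as a triangulated convex polygon. The two paths do not cross, so each occupies
consecutive vertices of the polygon and some line separates them. Since the paths are
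induced, this line passes through all $n-2$ triangles. The $n-1$ edges that it crosses,
listed in order and directed from the first path to the second, form the strip.\footnote{One
can also start from the definition of pathwidth. Refine a path decomposition of width $2$ so
that it has bags $X_1,\dots,X_{n-2}$ of size $3$ with $|X_i\cap X_{i+1}|=2$. The bags cover
$2n-3$ pairs and $G$ has $2n-3$ edges, so every bag is a triangle. No edge lies in three
triangles, so the edges $X_i\cap X_{i+1}$ are distinct. With one more side of $X_1$ and one
more side of $X_{n-2}$, they can be directed to form a strip.}
\end{proof}

We fix one such strip and call its pattern the \emph{pattern of $G$}. The convex and the
general case share two lemmas. The first was proved for all outerplanar graphs by Gritzmann,
Mohar, Pach and Pollack~\cite{GMPP}; we include a proof of the case that we need.

\begin{lem}\label{l:clique}
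If $G\in\PW(n)$ and $|P|=n$, then $K_P$ contains a non-crossing copy of $G$.
\end{lem}

\begin{proof}
Start with an edge $e_1$ of the convex hull of $P$, directed arbitrarily. Suppose that
$i\in[n-2]$ and that $e_i$ is an edge of the convex hull of the points not yet discarded. Let
$v$ be the end of $e_i$ that the pattern of $G$ prescribes as the next pivot, and discard the
other end $w$. Obtain $e_{i+1}$ by replacing $w$ with the remaining point $w'\ne v$ that
minimises the angle $wvw'$. The line of $e_{i+1}$ has $T_i$ on one side and all remaining
points on the other. Hence $e_{i+1}$ is an edge of the new convex hull, and $T_i$ overlaps no
later triangle.
\end{proof}

\begin{lem}\label{l:delete}
Let $E\subseteq A\times B$ be a set of more than $(n-2)(s-1)m$ arcs, where $|A|=|B|=m$, and
let $\to$ be a relation on $E$. Suppose that any $s$ arcs of $E$ with a common tail or a
common head include two distinct arcs $e\to f$. Then $E$ contains a chain
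$e_1\to\dots\to e_{n-1}$ with any prescribed pattern.
\end{lem}

\begin{proof}
Let $E_1=E$. If the $i$th term of the pattern is ``tail'', let $E_{i+1}$ consist of the arcs
$f\in E_i$ such that $e\to f$ for some other arc $e\in E_i$ with the same tail. No $s$ arcs
of $E_i\setminus E_{i+1}$ have a common tail, since one of them would have been kept. Thus
$|E_i\setminus E_{i+1}|\le(s-1)m$. If the term is ``head'', do the same with heads. After
$n-2$ rounds, some arc $e_{n-1}\in E_{n-1}$ is left. Going backwards, choose as
$e_i\in E_i$ an arc that caused $e_{i+1}$ to be kept in round $i$.
\end{proof}

\subsection{Convex position}\label{s:convex}

\begin{thm}\label{t:convex}
If $G\subseteq G'\in\PW(n)$, then $R_c(G)\le2n^2-6n+6$.
\end{thm}

\begin{proof}
We may take $G=G'$. Let $P$ be a set of $m=2(n-1)(n-2)+2$ points in convex position, and
colour $K_P$. By symmetry, at least half of the edges are red, and by Lemma~\ref{l:clique} we
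may assume that there is no blue $K_n$. Let $E\subseteq P\times P$ consist of both
orientations of all red edges. Then $|E|\ge m(m-1)/2>(n-2)(n-1)m$.

For an arc $e$, let $I(e)$ be the set of points of $P$ met when going clockwise from its tail
to its head, both included. For adjacent $e,f\in E$, write $e\to f$ if $I(e)\subsetneq I(f)$
and the free ends are joined by a red edge. Any $n$ arcs of $E$ with a common tail or a
common head include a pair $e\to f$, because their sets $I(\cdot)$ are nested and their other
ends do not form a blue $K_n$.

Lemma~\ref{l:delete} with $s=n$ gives a chain $e_1\to\dots\to e_{n-1}$ with the pattern of
$G$, and all its triangles are red. The set $I(e_i)$ contains the ends of $e_1,\dots,e_i$ but
not the third vertex of $T_i$. So the chain is a strip, and the line of $e_i$ separates $T_i$
from all earlier triangles. Its graph is a red non-crossing copy of $G$.
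\end{proof}

By~\eqref{e:cycle}, equality holds whenever $G$ contains $C_n$, and in particular for every
$G\in\PW(n)$.

\subsection{General geometric position}\label{s:general}

\begin{thm}\label{t:general}
If $G\subseteq G'\in\PW(n)$, then $R_g(G)\le128n^3$.
\end{thm}

Put $s=8n^2$ and $m=8ns=64n^3$, and let $P$ be a set of $2m$ points, rotated so that their
$x$-coordinates are distinct. Let $A$ be the set of the $m$ leftmost points and let
$B=P\setminus A$. All arcs in this subsection go from $A$ to $B$.

Two adjacent arcs leave their pivot both to the left or both to the right, so one of them is
the lower and the other the upper. The triangle that they span lies above the line of the
lower arc $e$ and below the line of the upper arc $f$. We call the pair $(e,f)$ a
\emph{step}. Its \emph{direction} is left or right, according to whether the free end of $f$
lies to the left or to the right of the free end of $e$. A step is \emph{red} if all three
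sides of its triangle are red.

\begin{lem}\label{l:monotone}
Let $(e_i)_{i=1}^{n-1}$ be a chain in which every $(e_i,e_{i+1})$ is a step. Suppose that the
steps with pivot in $A$ all have the same direction, and so do the steps with pivot in $B$.
Then the chain is a strip with a non-crossing graph.
\end{lem}

\begin{proof}
The $x$-coordinates of the tails form a monotone sequence, and so do those of the heads.
Hence the chain never returns to a vertex that it has left, so it is a strip. For the same
reason, the arcs that meet a given vertical line are consecutive in the chain.

Suppose that a point $p$ is interior to both $T_i$ and $T_j$, where $i<j$. The vertical line
through $p$ meets $e_i$ or $e_{i+1}$, and it meets $e_j$ or $e_{j+1}$. It therefore meets all
of $e_{i+1},\dots,e_j$, and it does so at non-decreasing heights, since consecutive arcs form
steps. But $p$ lies strictly below $e_{i+1}$ and strictly above $e_j$, a contradiction.
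\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
As before, we may assume that $G=G'$, that at least $m^2/2$ arcs are red, and that there is
no blue $K_n$. Thus any $n$ red arcs with a common end include a red step.

Fix a point $v$. Take a maximal family of pairwise disjoint sets, each consisting of $s$ red
arcs at $v$ and containing no red right step. There are at most $m/s=8n$ sets in the family.
Label a red arc at $v$ ``left'' if it lies in one of them, and ``right'' otherwise. Then
\begin{equation}\label{e:labels}
\text{any $s$ arcs with the same label at $v$ include a red step in that direction.}
\end{equation}
For the label ``right'', this is the maximality of the family. Among $s=8n^2$ arcs labelled
``left'', some $n$ lie in the same set of the family. They include a red step, and it cannot
be a right step.

Do this for every $v\in P$. Each red arc receives one label at its tail and one at its head,
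so there are four types of red arcs. Let $E$ be the set of arcs of the most frequent type,
say with label $\alpha$ at the tail and $\beta$ at the head. Then
$|E|\ge m^2/8=nsm$. Write $e\to f$ if $(e,f)$ is a red step that has pivot in $A$ and
direction $\alpha$, or pivot in $B$ and direction $\beta$. By~\eqref{e:labels} and
Lemma~\ref{l:delete}, there is a chain $e_1\to\dots\to e_{n-1}$ with the pattern of $G$. By
Lemma~\ref{l:monotone}, it yields a red non-crossing copy of $G$.
\end{proof}

The ladder $L_{2n}$ is Hamiltonian for $n\ge2$, and adding a diagonal to each of its squares
gives a member of $\PW(2n)$. So Theorems~\ref{t:convex} and~\ref{t:general}, together
with~\eqref{e:cycle}, give the following.

\begin{cor}
For every $n\ge2$, we have $R_c(L_{2n})=8n^2-12n+6$ and $R_g(L_{2n})\le1024n^3$.
\end{cor}

\section{Generalisation to all outerplanar graphs in convex position}\label{s:all}

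So far, each round has attached a single triangle. In convex position, it can attach a whole
triangulated polygon. An \emph{ordered triangulation of size $1$} is an edge with linearly
ordered ends. From ordered triangulations $F_1$ and $F_2$ of sizes $f_1$ and $f_2$, we form
one of size $f_1+f_2$ by identifying the last vertex of $F_1$ with the first vertex of $F_2$
and joining the first vertex of $F_1$ to the last vertex of $F_2$. The edge between the first
and the last vertex is the \emph{base}. Copies of ordered triangulations must preserve the
order.

\begin{thm}\label{t:ordered}
Let $G$ and $H$ be ordered triangulations of sizes $g$ and $h$. If $N>(gh)^3$, then every
red--blue colouring of the complete graph on $[N]$ contains a red $G$ or a blue $H$.
\end{thm}

\begin{proof}
We use induction on $g+h$. The statement is clear if $g=1$ or $h=1$. Otherwise, assume by
symmetry that at least $N(N-1)/4$ edges are red, and suppose that there is no blue $H$. Call
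a red edge \emph{$F$-good} if it is the base of a red copy of $F$. We claim that for every
ordered triangulation $F$ of size $f\le g$, all but at most $(f-1)g^2h^3N/4$ red edges are
$F$-good. Since $(g-1)g^2h^3<N-1$, the case $F=G$ proves the theorem.

The claim is trivial for $f=1$. Let $F$ be formed from $F_1$ and $F_2$, for which the claim
holds. As in the usual heavy-path decomposition of a tree, we extend the larger part. Say
$f_1\ge f_2$; the other case is the mirror image. For $a\in[N]$, let $S_a$ be the set of all
$c>a$ such that $ac$ is $F_1$-good but not $F$-good. Suppose that $S_a$ contains a red $F_2$
with base $bc$, where $b<c$. Together with a red $F_1$ with base $ab$ and the red edge $ac$,
it forms a red $F$ with base $ac$, contrary to $c\in S_a$. So $S_a$ contains neither a red
$F_2$ nor a blue $H$. As $f_2\le g/2$, the induction on $g+h$ gives
$|S_a|\le(f_2h)^3\le f_2g^2h^3/4$. Summing over $a$ and adding the at most
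$(f_1-1)g^2h^3N/4$ red edges that are not $F_1$-good proves the claim.
\end{proof}

Every outerplanar graph on $n$ vertices is a subgraph of a triangulated $n$-gon. With its
vertices listed along the boundary, this polygon is an ordered triangulation of size $n-1$.
If points in convex position are numbered clockwise, then all its copies on them are
non-crossing.

\begin{cor}
Every outerplanar graph $G$ on $n$ vertices satisfies $R_c(G)\le(n-1)^6+1$.
\end{cor}

\begin{thebibliography}{9}

\bibitem{BCKK}
M.~Balko, J.~Cibulka, K.~Kr\'al and J.~Kyn\v{c}l, Ramsey numbers of ordered graphs,
\emph{Electron. J. Combin.} 27(1) (2020), P1.16.

\bibitem{BKV}
P.~Brass, Gy.~K\'arolyi and P.~Valtr, A Tur\'an-type extremal theory of convex geometric
graphs, in \emph{Discrete and Computational Geometry}, Algorithms Combin. 25, Springer, 2003,
275--300.

\bibitem{CGKVV}
J.~Cibulka, P.~Gao, M.~Kr\v{c}\'al, T.~Valla and P.~Valtr, On the geometric Ramsey number of
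outerplanar graphs, \emph{Discrete Comput. Geom.} 53 (2015), 64--79; arXiv:1310.7004.

\bibitem{FJKMV}
Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi and J.~Verstra\"ete, Tight paths in convex
geometric hypergraphs, \emph{Advances in Combinatorics} (2020); arXiv:2002.09457.

\bibitem{Gao}
P.~Gao, On the geometric Ramsey numbers of trees, arXiv:1308.5188.

\bibitem{GMPP}
P.~Gritzmann, B.~Mohar, J.~Pach and R.~Pollack, Embedding a planar triangulation with
vertices at specified points, \emph{Amer. Math. Monthly} 98 (1991), 165--166.

\bibitem{KPT}
Gy.~K\'arolyi, J.~Pach and G.~T\'oth, Ramsey-type results for geometric graphs, I,
\emph{Discrete Comput. Geom.} 18 (1997), 247--255.

\bibitem{KPTV}
Gy.~K\'arolyi, J.~Pach, G.~T\'oth and P.~Valtr, Ramsey-type results for geometric graphs, II,
\emph{Discrete Comput. Geom.} 20 (1998), 375--388.

\bibitem{PT}
J.~Pach and J.~T\"or\H{o}csik, Some geometric applications of Dilworth's theorem,
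\emph{Discrete Comput. Geom.} 12 (1994), 1--7.

\end{thebibliography}
\end{document}
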